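\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\xx}{\boldsymbol{x}}
\newcommand{\yy}{\boldsymbol{y}}
\newcommand{\kk}{\boldsymbol{k}}
\newcommand{\hh}{\boldsymbol{h}}
\newcommand{\pf}[1]{\noindent{\bf #1.}\ }
\newcommand{\epf}{\hfill$\Box$\par\medskip}

\title{Slices and level sets of the Pitman--Stanley polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pitman and Stanley expressed the volume of the polytope
\[
\Pi_n(\xx)=\{\yy\in\R_{\ge0}^n:\ y_1+\cdots+y_i\le x_1+\cdots+x_i
\text{ for } 1\le i\le n\}
\]
as a sum of a Catalan number of monomials. We prove their formula by a
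short induction that uses only Fubini's theorem and the binomial theorem.
With a sum in place of the integral, the same induction counts lattice
points. We also derive their associahedral subdivision of $\Pi_n(\xx)$,
in coordinates which display each chamber as a product of simplices.
\end{abstract}

\section{Introduction}

Given nonnegative real numbers $x_1,\dots,x_n$, let
\[
\Pi_n(\xx):=\{\yy\in\R_{\ge0}^n:\ y_1+\cdots+y_i\le x_1+\cdots+x_i
\text{ for } 1\le i\le n\},
\]
and write $V_n(\xx)$ for the $n$-dimensional volume of this polytope.
For $n=1$ we have a segment of length $x_1$, and for $n=2$ a trapezoid
of area $x_1x_2+\frac12x_1^2$. The solid $\Pi_3(\xx)$ is a stack of such
trapezoids, so
\begin{align*}
V_3(\xx)&=\int_0^{x_1}\Bigl((t+x_2)x_3+\tfrac12(t+x_2)^2\Bigr)\,dt\\
&=\bigl(x_1x_2x_3+\tfrac12x_1^2x_3\bigr)
+\bigl(\tfrac12x_1x_2^2+\tfrac12x_1^2x_2+\tfrac16x_1^3\bigr).
\end{align*}
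The two terms of the integrand produce disjoint sets of monomials, so
there are no like terms to collect. In Section~\ref{slices} we observe
that this happens in every dimension, and so obtain the main theorem
of Pitman and Stanley \cite[Theorem~1]{PS}.

\begin{theorem}\label{volume}
For all $n\ge1$ and $\xx\in\R_{\ge0}^n$,
\begin{equation}\label{vform}
V_n(\xx)=\sum_{\kk\in K_n}\ \prod_{i=1}^n\frac{x_i^{k_i}}{k_i!},
\end{equation}
where, with $\N=\{0,1,2,\dots\}$,
\[
K_n:=\{\kk\in\N^n:\ k_1+\cdots+k_j\ge j\text{ for }1\le j\le n,
\text{ with equality for }j=n\}.
\]
\end{theorem}

The simplest earlier proof known to us is the original one
\cite[\S2]{PS}, which is already short. After rescaling $\xx$ and passing
to partial sums, it uses the joint density of uniform order statistics to
turn $n!\,V_n$ into a probability. It then restates the event in terms of
the numbers of sample points in $n+1$ intervals, and sums the multinomial
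distribution. Other proofs specialize more general formulae, for sections
of order cones \cite[\S\S3--4]{PS}, for Minkowski sums of simplices
(Postnikov \cite[Example~9.7]{Po}), or for flow polytopes. The last of
these has been established by residues (Baldoni and Vergne \cite{BV}), by
subdivisions (M\'esz\'aros and Morales \cite{MM}), and by triangulations
(Gonz\'alez D'Le\'on, Hanusa and Yip \cite[\S7]{GHY}). The proof below
works directly with the inequalities defining $\Pi_n(\xx)$ and $K_n$. It
needs no probabilistic model, symmetrization or subdivision, and does not
even assume the volume of a simplex.

Pitman and Stanley also realized the terms of (\ref{vform}) as the volumes
of chambers which fit together according to the associahedron
\cite[\S6]{PS}. Section~\ref{levels} gives a short proof of that theorem
too. Nothing in it is needed for Theorem~\ref{volume}.

\section{Slices and the volume polynomial}\label{slices}

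\pf{Proof of Theorem \ref{volume}}
For $n=1$ both sides equal $x_1$. For $n\ge2$ and $0\le t\le x_1$, the
slice of $\Pi_n(\xx)$ at $y_1=x_1-t$ is $\Pi_{n-1}(t+x_2,x_3,\dots,x_n)$.
Hence by induction
\[
V_n(\xx)=\sum_{(m,k_3,\dots,k_n)\in K_{n-1}}
\left(\int_0^{x_1}\frac{(t+x_2)^m}{m!}\,dt\right)
\prod_{i=3}^n\frac{x_i^{k_i}}{k_i!}.
\]
By the binomial theorem the integral is
\[
\frac{(x_1+x_2)^{m+1}-x_2^{m+1}}{(m+1)!}
=\sum_{\substack{k_1\ge1,\ k_2\ge0\\ k_1+k_2-1=m}}
\frac{x_1^{k_1}}{k_1!}\,\frac{x_2^{k_2}}{k_2!}.
\]
So $V_n(\xx)$ is the sum of $\prod_i x_i^{k_i}/k_i!$ over those
$\kk\in\N^n$ for which
\begin{equation}\label{krec}
k_1\ge1\quad\text{and}\quad(k_1+k_2-1,k_3,\dots,k_n)\in K_{n-1}.
\end{equation}
These are the conditions defining $K_n$, for $j=1$ and for $2\le j\le n$
respectively.
\epf

The same argument yields the formula of \cite[\S4]{PS} for the number of
lattice points, which is there also credited to Gessel. Put
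$p_k(z):=z(z+1)\cdots(z+k-1)/k!$, with $p_0:=1$.

\begin{corollary}
For $\xx\in\N^n$,
\[
\#(\Pi_n(\xx)\cap\Z^n)=\sum_{\kk\in K_n}p_{k_1}(x_1+1)
\prod_{i=2}^n p_{k_i}(x_i).
\]
\end{corollary}

\pf{Proof}
For $n=1$ both sides equal $x_1+1$. For $n\ge2$, count slice by slice.
Since $p_m(z)=p_{m+1}(z)-p_{m+1}(z-1)$, the integral in the previous proof
is replaced by
\[
\sum_{t=0}^{x_1}p_m(t+x_2+1)=p_{m+1}(x_1+1+x_2)-p_{m+1}(x_2).
\]
By Vandermonde's identity this is the sum of $p_{k_1}(x_1+1)p_{k_2}(x_2)$
over $k_1\ge1$ and $k_2\ge0$ with $k_1+k_2-1=m$, and we arrive at
(\ref{krec}) again.
\epf

\textsc{Note.} The recursion
$V_n(\xx)=\int_0^{x_1}V_{n-1}(t+x_2,x_3,\dots,x_n)\,dt$ is classical in
another notation. Up to sign and a factor $n!$, the volume $V_n(\xx)$ is
the value at $0$ of the Gon\v{c}arov polynomial whose nodes are the
partial sums of $\xx$, and the recursion is a translate of the integral
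relation for these polynomials. See Kung and Yan \cite{KY} for their
connection with parking functions, and Denuit, Lef\`evre and Picard
\cite{DLP} for their connection with order statistics. The point of the
proof above is that this recursion, applied to one monomial at a time,
reproduces the definition of $K_n$. We have not seen (\ref{vform}) derived
in this way, though so short an argument may have been noticed before.

\section{Level sets and the associahedron}\label{levels}

Assume now that every $x_i>0$. We describe a point $\yy$ by its
\emph{heights}
\[
h_i:=(x_1-y_1)+\cdots+(x_i-y_i),\qquad 1\le i\le n,
\]
with the convention $h_0=h_{n+1}=0$. In these coordinates $\Pi_n(\xx)$ is
given by
\begin{equation}\label{heights}
h_i\ge0,\qquad h_i-h_{i-1}\le x_i\qquad(1\le i\le n).
\end{equation}

An \emph{interval} is a set $I=[i,j]=\{i,\dots,j\}$ with
$1\le i\le j\le n$. Its \emph{neighbors} are $i-1$ and $j+1$, and its
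indicator vector is $e_I\in\R^n$. Draw $I$ as the chord joining its two
neighbors in a convex polygon with vertices $0,1,\dots,n+1$. Then $[1,n]$
is a side, and the other intervals correspond bijectively to the
diagonals. Two intervals \emph{cross} if their chords do, which happens
exactly when their union is an interval and neither contains the other.
A maximal noncrossing family $T$ of intervals will be called a
\emph{triangulation}. It has $n$ members, namely $[1,n]$ and the $n-1$
diagonals of a triangulation of the polygon.

The next lemma cuts a vector of heights into horizontal layers. We write
$z_+:=\max(z,0)$.

\begin{lemma}\label{layers}
Each $\hh\in\R_{\ge0}^n$ has exactly one expansion $\hh=\sum_Ic_Ie_I$ with
all $c_I\ge0$ whose support $\{I:c_I>0\}$ is noncrossing. Its coefficients
are
\begin{equation}\label{coef}
c_{[i,j]}=\bigl(\min(h_i,\dots,h_j)-\max(h_{i-1},h_{j+1})\bigr)_+,
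\end{equation}
and they satisfy
\begin{equation}\label{rise}
\sum_{j\ge i}c_{[i,j]}=(h_i-h_{i-1})_+\qquad(1\le i\le n).
\end{equation}
\end{lemma}

\pf{Proof}
For $t\ge0$, call the maximal intervals in $\{i:h_i>t\}$ the \emph{runs}
at level $t$. Runs at the same level are separated by gaps, and any run at
a higher level lies inside one of them, so no two runs cross. The number
$c_I$ in (\ref{coef}) is the length of the set of levels at which $I$ is a
run. The index $i$ belongs to a run just when $0\le t<h_i$, and begins a
run just when $h_{i-1}\le t<h_i$. This gives $\hh=\sum c_Ie_I$ and
(\ref{rise}).

Let $\hh=\sum c'_Ie_I$ be any expansion of the stated kind. Take $I$ in
its support, and put $b=\sum_{J\supsetneq I}c'_J$. The heights on $I$ are
at least $b+c'_I$. The heights at the neighbors of $I$ are at most $b$,
because an interval containing a neighbor of $I$ either crosses $I$ or
strictly contains it. Thus $c_I\ge c'_I$, which is also true outside the
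support. As $\sum(c_I-c'_I)e_I=0$, we get $c'=c$.
\epf

For a noncrossing family $S$, let $\Delta_S$ be the set of points of
$\Pi_n(\xx)$ whose heights have an expansion of this kind with support in
$S$. By (\ref{heights}) and the lemma, the map
$c\mapsto\hh=\sum_{I\in S}c_Ie_I$ identifies $\Delta_S$ affinely with the
polytope in $\R^S$ given by
\begin{equation}\label{cell}
c_I\ge0\quad(I\in S),\qquad
\sum_{j:\,[i,j]\in S}c_{[i,j]}\le x_i\quad(1\le i\le n).
\end{equation}
Each variable occurs in just one of the sums, so this is a product of
simplices. For a triangulation $T$, let $k_i(T)$ be the number of members
of $T$ with least element $i$. Let $\sigma_k(x)$ denote the simplex
$0\le t_1\le\cdots\le t_k\le x$, which is a point if $k=0$. The
subdivision theorem of \cite[\S6]{PS} then reads as follows.

\begin{theorem}\label{assoc}
{\rm(a)} As $T$ ranges over the triangulations, the $\Delta_T$ are the
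chambers of a polytopal subdivision of $\Pi_n(\xx)$.

{\rm(b)} The map $T\mapsto\kk(T)$ is a bijection from the triangulations
to $K_n$. If $\kk=\kk(T)$, then $\Delta_T$ is carried onto
$\sigma_{k_1}(x_1)\times\cdots\times\sigma_{k_n}(x_n)$ by an affine map
with linear part in $GL_n(\Z)$, which preserves $\Z^n$ when $\xx$ is
integral. Hence $\Delta_T$ has volume $\prod_ix_i^{k_i}/k_i!$.

{\rm(c)} Under inclusion, the interior faces of the subdivision (those not
contained in the boundary of $\Pi_n(\xx)$) form a poset isomorphic to that
of the sets of noncrossing diagonals of an $(n+2)$-gon.
\end{theorem}

With a top element adjoined, the poset in (c) is the face lattice of the
simplicial polytope dual to the associahedron; see Lee \cite{Lee}.
\medskip

\pf{Proof of (a)}
The $\Delta_T$ are $n$-dimensional by (\ref{cell}). They cover
$\Pi_n(\xx)$ because every noncrossing family extends to a triangulation.
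Uniqueness in Lemma~\ref{layers} gives
$\Delta_T\cap\Delta_{T'}=\Delta_{T\cap T'}$. This is a face of both
chambers, being obtained from either by setting some of the $c_I$ to zero.
\epf

\pf{Proof of (b)}
The linear map $c\mapsto\hh$ from $\R^T$ to $\R^n$ is injective on an
orthant, and $\#T=n$, so it is invertible. It takes integer vectors to
integer vectors. So does its inverse: add a large integer to every $c_I$
to make it nonnegative, and apply (\ref{coef}). The map $\yy\mapsto\hh$
also has linear part in $GL_n(\Z)$, and its constant term is integral if
$\xx$ is. Finally, taking partial sums of the variables in the $i$th sum
of (\ref{cell}) is a unimodular map of the $i$th factor onto
$\sigma_{k_i}(x_i)$.

Adding the volumes of the chambers gives
$V_n(\xx)=\sum_T\prod_ix_i^{k_i(T)}/k_i(T)!$ for all positive $\xx$.
Comparison of coefficients with (\ref{vform}) shows that $T\mapsto\kk(T)$
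is a bijection onto $K_n$.
\epf

\begin{example}\rm
For $n=3$, writing intervals as words, the chambers are as follows.
\[
\begin{array}{c|c|c}
T&\kk(T)&\text{volume of }\Delta_T\\ \hline
\{1,12,123\}&(3,0,0)&x_1^3/6\\
\{2,12,123\}&(2,1,0)&x_1^2x_2/2\\
\{2,23,123\}&(1,2,0)&x_1x_2^2/2\\
\{3,23,123\}&(1,1,1)&x_1x_2x_3\\
\{1,3,123\}&(2,0,1)&x_1^2x_3/2
\end{array}
\]
They lie in this cyclic order around the edge $\Delta_{\{123\}}$, and so
correspond to the vertices of a pentagon.
\end{example}

\pf{Proof of (c)}
A face of $\Delta_T$ arises by making some of the inequalities
(\ref{cell}) equalities. If the $i$th sum equals $x_i$, then
$h_i-h_{i-1}=x_i$ by (\ref{rise}). If $c_{[1,n]}=0$, then
$\min(h_1,\dots,h_n)=0$ by (\ref{coef}). In either case the face lies in
the boundary of $\Pi_n(\xx)$. So every interior face is $\Delta_S$ for
some noncrossing $S$ containing $[1,n]$.

Conversely, for such an $S$ and small $\varepsilon>0$, the point
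$\hh=\varepsilon\sum_{I\in S}e_I$ satisfies (\ref{heights}) strictly and
has support exactly $S$. Hence $\Delta_S$ is an interior face, and
$\Delta_S\subseteq\Delta_{S'}$ if and only if $S\subseteq S'$. The
required isomorphism is $\Delta_S\mapsto S\setminus\{[1,n]\}$.
\epf

\textsc{Notes.} The chambers in \cite{PS} are indexed by the shape of the
plane binary tree traced by going up $x_1$, down $y_1$, up $x_2$, and so
on. They agree with those above. Indeed, take an interior point of
$\Pi_n(\xx)$ with distinct heights, and number the branch points of its
tree from left to right, so that the $i$th has height $h_i$. The branch
point nearest the root is the $i$ minimizing $h_i$, and its two subtrees
are formed by the same rule from $(h_1,\dots,h_{i-1})$ and
$(h_{i+1},\dots,h_n)$. Thus the label sets of the subtrees rooted at the
$n$ branch points are the runs of $\hh$. They form a triangulation $T$,
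which determines the shape of the tree and is determined by it. Since the
points considered are dense, the closed chambers coincide. The exponent
$k_i$ of \cite{PS} counts the branch points having $i$ as the least label
in their subtree, so it equals $k_i(T)$.

The unique expansion in Lemma~\ref{layers} is the case of a path, with
real coefficients, of the nested expansion of Zelevinsky
\cite[Theorem~5.1]{Ze}, who also constructs it from level sets. What we
add is (\ref{rise}), which separates the inequalities of $\Pi_n(\xx)$ into
one for each group of variables. All three parts of Theorem~\ref{assoc}
are then read from (\ref{cell}), without the auxiliary fan, the
determination of its rays, or the recursive tree bijection used in
\cite{PS}. For a different route to associahedral subdivisions, through
noncrossing trees and the Cayley trick, see Ceballos, Padrol and Sarmiento
\cite{CPS} and Ceballos \cite[Remark~4.10]{Ce}.

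\end{document}
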